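\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\parindent 0pc
\parskip 6pt

\title[The maximum point in convex domains]{Uniqueness and nondegeneracy of the maximum point for $p$-Laplace equations in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-Laplacian, Finsler operator, strict concavity, critical points}
\subjclass[2020]{35J92, 35B38, 35E10, 35B65}

\begin{abstract}
We prove that the first Dirichlet eigenfunction and the torsion function of the $p$-Laplacian in a bounded convex domain of $\R^N$ have exactly one critical point, for every $1<p<\infty$ and every $N\ge2$. Hence the concavity in Sakaguchi's theorems is always strict. For $p>2$ we show that the solution is uniformly concave near its maximum. For $3/2<p<2$ and $N\ge3$ we show that it leaves its maximum at the exact rate $|x-x_0|^{p/(p-1)}$ in every direction. The results hold for smooth anisotropic operators and for a general class of nonlinearities.
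\end{abstract}

\maketitle

\section{Introduction and main results}

We study the critical set of solutions to
\begin{equation}\label{P}\tag{$\mathcal P$}
\begin{cases}
-\Delta_p^Hu=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a bounded convex open set, $1<p<\infty$, and
$$\Delta_p^Hu=\dv\big(H^{p-1}(\nabla u)\nabla H(\nabla u)\big)$$
for a smooth uniformly convex norm $H$ (see $(h_H)$ in Section \ref{sec:prel}). The choice $H(\xi)=|\xi|$ gives the usual $p$-Laplacian. A solution is a function $u\in C(\overline\Omega)\cap W^{1,p}_{loc}(\Omega)$ that satisfies the equation weakly. It belongs to $C^1(\Omega)$ by \cite{DB,To}. We set
$$p'=\frac p{p-1},\qquad m=\max_{\overline\Omega}u,\qquad F(t)=\int_0^tf,\qquad \varphi(t)=-\int_t^mF^{-1/p},$$
and we assume
\begin{itemize}
\item[$(h_f)$] $f\in C([0,m])\cap C^\infty((0,m])$, and on $(0,m]$ the function $f$ is positive and $F/f$ is convex.
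\end{itemize}
All powers $f(t)=\lambda t^{q-1}$, $\lambda>0$, $q\ge1$, satisfy $(h_f)$. Up to an increasing affine map, $\varphi(u)$ is $\log u$ for the first eigenfunction ($q=p$) and $u^{1/p'}$ for the torsion function ($q=1$).

For the Laplacian, the concavity of $\varphi(u)$ in these two cases goes back to Makar-Limanov \cite{ML}, Brascamp and Lieb \cite{BL} and Kennington \cite{Ke}. The constant rank theorems of Caffarelli and Friedman \cite{CF} and of Korevaar and Lewis \cite{KL} then show that $D^2\varphi(u)$ is negative definite. So there is a single critical point, and it is nondegenerate.

For the $p$-Laplacian, Sakaguchi \cite{Sa} proved in 1987 that $\varphi(u)$ is concave in the same two cases. Borrelli, Mosconi and Squassina \cite{BMS1} proved it whenever $F^{1/p}$ is concave and $F/f$ is convex. Anisotropic operators and arbitrary convex domains are treated in \cite{MRS}; see also \cite{BFK}. Strict concavity is a separate question when $p\neq2$. The equation is singular or degenerate where $\nabla u=0$, so the constant rank theorem does not apply at the maximum points. These could fill a segment, or any convex set of dimension less than $N$. In the plane this was excluded, for quasi-concave solutions, in \cite{BMS2} by a two-dimensional argument. To our knowledge the problem has remained open for $N\ge3$, even for the first eigenfunction of the Euclidean $p$-Laplacian. Our first result settles it.

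\begin{thm}\label{thm:unique}
Let $N\ge2$ and $1<p<\infty$, and assume $(h_H)$ and $(h_f)$. Let $u$ be a solution of \eqref{P} such that $\varphi(u)$ is concave. Then $u$ has exactly one critical point $x_0$, and $D^2\varphi(u)$ is negative definite in $\Omega\setminus\{x_0\}$. In particular $\varphi(u)$ is strictly concave. Moreover, for every $\gamma>1$ there is $c>0$ such that
\begin{equation}\label{eq:mainlower}
-D^2u\ge c\,|\nabla u|^\gamma I
\end{equation}
in a punctured neighbourhood of $x_0$.
\end{thm}

Together with the concavity theorems of \cite{Sa,MRS}, this gives the following statement.

\begin{cor}
Let $\Omega\subset\R^N$ be a bounded convex open set and $1<p<\infty$. The first Dirichlet eigenfunction of the $p$-Laplacian is strictly log-concave. If $u$ is the $p$-torsion function, then $u^{1/p'}$ is strictly concave. Each of these functions has a unique critical point.
\end{cor}

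The second result describes the solution near that point.

\begin{thm}\label{thm:rates}
Under the assumptions of Theorem \ref{thm:unique}, the following estimates hold in a punctured neighbourhood of $x_0$, with constants $c,C>0$.
\begin{itemize}
\item[(i)] If $p>2$, then $-D^2u\ge cI$ and
$$c|x-x_0|^2\le m-u(x)\le C|x-x_0|^{p'}.$$
\item[(ii)] If $3/2<p<2$ and $N\ge3$, then
$$c|x-x_0|^{p'-2}I\le-D^2u(x)\le C|x-x_0|^{p'-2}I$$
and
$$c|x-x_0|^{p'}\le m-u(x)\le C|x-x_0|^{p'}.$$
In this case $u\in C^{2,p'-2}_{loc}(\Omega)$, and the exponent cannot be increased for any solution.
\end{itemize}
\end{thm}

\begin{rem}
For $p<2$ the Hessian tends to zero at $x_0$, by \eqref{eq:lambda1} below, so the uniform concavity in {\rm(i)} fails. We do not determine the rate when $1<p\le3/2$, when $p<2=N$, or when $p=2$ and $H$ is not Euclidean. Theorem \ref{thm:unique} does include these cases. For the Euclidean torsion problem in the plane, a Legendre transform leads to the equation $\det D^2w=(p-1)|\xi|^{2p-4}$, whose behaviour at the origin was studied by Daskalopoulos and Savin \cite{DS}.
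\end{rem}

Both theorems rest on one differential inequality, Proposition \ref{prop:ineq}, for a function comparable to a power of the smallest eigenvalue of $-D^2\varphi(u)$. It is a quantitative form of the computations behind the constant rank theorems \cite{CF,KL,BG}. Related minimum principles for the curvature of level sets appear in \cite{CMY}. What matters here is that the singular coefficient in our inequality contains two eigenvalues of the Hessian as factors. One factor suffices to build a barrier from $H(\nabla u)$, which gives Theorem \ref{thm:unique}. Using both, we bound the coefficient by Hessian measures, which gives Theorem \ref{thm:rates}. In that step we view the linearized operator as an operator with weight $|\nabla u|^{p-2}$, following Damascelli and Sciunzi \cite{DaSc}.

The material is arranged in three further sections.
\begin{itemize}
\item Section \ref{sec:prel} contains the transformed equation and some elementary bounds.
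\item Section \ref{sec:est} contains the differential inequality, the barrier argument and the estimates for the weight.
\item Section \ref{sec:proofs} contains the proofs of Theorems \ref{thm:unique} and \ref{thm:rates}.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

\noindent{\bf Notation.} The letters $c,C$ denote positive constants that may depend on $u$ and on the data. All estimates are uniform on compact subsets of $\Omega$, including those that meet the critical set. We write $X\asymp Y$ if $cY\le X\le CY$. For symmetric matrices, $X:Y=\tr(XY)$.

The assumption on the anisotropy is
\begin{itemize}
\item[$(h_H)$] $H$ is a norm, $H\in C^\infty(\R^N\setminus\{0\})$, and $D^2(H^2)$ is positive definite in $\R^N\setminus\{0\}$.
\end{itemize}
We put
$$\Phi=\frac{H^p}p,\qquad a=D^2\Phi,\qquad \Gamma=1+(p-1)\Phi,\qquad E=\frac a\Gamma .$$
By homogeneity, for $\xi\ne0$ in a bounded set,
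\begin{equation}\label{eq:symbols}
E\asymp a\asymp|\xi|^{p-2}I,\qquad |D^jE|\le C|\xi|^{p-2-j},\qquad |D^2(E-a)|\le C|\xi|^{2p-4}.
\end{equation}

From now on $u$ is as in Theorem \ref{thm:unique} and $v=-\varphi(u)$. Thus $v$ is convex, nonnegative and $C^1$. The critical set of $u$ is the compact convex set $Z=\{v=0\}$. Since $\nabla u=-F(u)^{1/p}\nabla v$, the function $v$ is a weak solution of
\begin{equation}\label{eq:weak}
\Delta_p^Hv=b(v)\,\Gamma(\nabla v)\quad\text{in }\Omega,\qquad\text{where }b(v)=\frac{f(u)}{F(u)^{1/p'}}>0 .
\end{equation}
Using $d/dv=-F^{1/p}\,d/du$ we find $(1/b)'=1/p-(F/f)'(u)$ and $(1/b)''=F^{1/p}(F/f)''(u)\ge0$. Therefore
\begin{equation}\label{eq:b}
b''\le2(b')^2/b .
\end{equation}

In $\Omega\setminus Z$ the equation is locally uniformly elliptic, so $v$ is smooth there. We write
$$\rho=|\nabla v|,\qquad A=D^2v,$$
and denote the eigenvalues of $A$ by $\lambda_1\ge\lambda_2\ge\dots\ge\lambda_N\ge0$. Functions of $\xi$ are evaluated at $\xi=\nabla v$. Then
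\begin{equation}\label{eq:nondiv}
E:A=b(v)\qquad\text{in }\Omega\setminus Z .
\end{equation}

\begin{lem}\label{lem:basic}
In $\Omega\setminus Z$ we have
\begin{equation}\label{eq:lambda1}
\lambda_1\asymp\rho^{2-p}.
\end{equation}
The function $\rho^{p-1}$ is locally Lipschitz in $\Omega$, and $|Z|=0$. For every ball $B_s$ of radius $s$ in a fixed compact subset of $\Omega$,
\begin{equation}\label{eq:mean}
\fint_{B_s}\rho^{p-1}\,dx\ge cs ,
\end{equation}
and, for $t>0$ and $1\le j\le N$,
\begin{equation}\label{eq:hessmeas}
\int_{B_s\cap\{0<\rho\le t\}}\lambda_1\cdots\lambda_j\,dx\le Ct^js^{N-j}.
\end{equation}
\end{lem}

\begin{proof}
Since $A\ge0$, \eqref{eq:lambda1} follows from \eqref{eq:symbols} and \eqref{eq:nondiv}. Hence $|\nabla\rho^{p-1}|\le C$ outside $Z$. As $\rho^{p-1}$ is continuous and vanishes on $Z$, it is locally Lipschitz. Testing \eqref{eq:weak} with a cut-off function supported in $B_s$ gives \eqref{eq:mean}. In particular the convex set $Z$ has empty interior, so $|Z|=0$.

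Estimate \eqref{eq:hessmeas} is the classical bound for the Hessian measures of a convex function. The map $x\mapsto x+(s/t)\nabla v(x)$ is injective and sends $B_s\cap\{0<\rho\le t\}$ into a ball of radius $2s$. Its Jacobian is $\prod_i(1+s\lambda_i/t)\ge(s/t)^j\lambda_1\cdots\lambda_j$.
\end{proof}

In $\Omega\setminus Z$ we use the linearized operator
$$\LL w=E:D^2w+\sum_k(E_{\xi_k}:A)\,w_k .$$
It satisfies $|\LL v|\le C$ and $\LL v_k=b'v_k$. Hence, for a smooth function $\psi(v,\xi)$,
\begin{equation}\label{eq:chain}
\begin{split}
\LL\,\psi(v,\nabla v)={}&\psi_{\xi\xi}:(AEA)+b'\langle\psi_\xi,\nabla v\rangle+\psi_v\LL v\\
&+2\langle\psi_{v\xi},AE\nabla v\rangle+\psi_{vv}\langle E\nabla v,\nabla v\rangle .
\end{split}
\end{equation}
Let $B$ be a primitive of $b$ and set $\mathcal A=e^{-B(v)}a$. The symmetry of $D^3\Phi$ and the identity $\nabla\Gamma(\xi)=a(\xi)\xi$ give the divergence form
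\begin{equation}\label{eq:divform}
\dv(\mathcal A\nabla w)=e^{-B(v)}\,\Gamma\,\LL w .
\end{equation}

We also need the estimate of Fabes, Jerison and Kenig for Green functions. We write $\omega(D)=\int_D\omega\,dx$.

\begin{thm}[\cite{FJK}]\label{thm:FJK}
Let $\omega$ be a Muckenhoupt $A_2$ weight and let $\mathcal A$ be a measurable symmetric matrix field on $B_{4R}(0)$ with $\mathcal A\asymp\omega I$. The Dirichlet Green function $G$ of $-\dv(\mathcal A\nabla\,\cdot)$ in $B_{4R}(0)$ satisfies
$$G(x,y)\asymp\int_{|x-y|}^{4R}\frac{s^2}{\omega(B_s(x))}\,\frac{ds}s\qquad\text{for }x,y\in B_R(0).$$
\end{thm}

\section{Preliminary estimates and comparison arguments}\label{sec:est}

In $\Omega\setminus Z$ define
$$V=\lambda_2\lambda_N\rho^{p-4}.$$
By \eqref{eq:lambda1},
\begin{equation}\label{eq:Vcrude}
V\le C\lambda_N\rho^{-2}.
\end{equation}

\begin{prop}\label{prop:ineq}
Let $0<\theta<1$. On the open set $\Omega_+=\{x\in\Omega\setminus Z:\lambda_N(x)>0\}$ there is a smooth function $h$ such that
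\begin{equation}\label{eq:key}
h\asymp\lambda_N^\theta\qquad\text{and}\qquad\LL h\le C(1+V)h .
\end{equation}
\end{prop}

\begin{proof}
Set
$$\Theta=\tr A^{-1},\qquad\RR=\Theta+\rho^{p-4}\lambda_2,\qquad|\eta|_E^2=\langle E\eta,\eta\rangle .$$
Then $\Theta\asymp1/\lambda_N$, and we will use that
\begin{equation}\label{eq:R}
\rho^{p-2}\le C\Theta,\qquad\Theta^2+\rho^{p-4}\le\Theta\RR .
\end{equation}
Let $\varepsilon\in(0,1)$ be a number depending only on $\theta$, to be chosen at the end.

\emph{Step 1: the trace of the inverse Hessian.} Fix a point of $\Omega_+$ and a unit vector $e$, and let $\Lambda=\langle A^{-1}e,e\rangle$. At that point put
$$\zeta=A^{-1}e,\qquad T=\sum_k\zeta_k\,\partial_kA,\qquad v_\zeta=\langle\nabla v,\zeta\rangle .$$
Let $E',E''$ be the first and second derivatives of $E$ with respect to $\xi$ in the direction $e$. We differentiate \eqref{eq:nondiv} once and twice in the fixed direction $\zeta$. Since $A\zeta=e$, this gives
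\begin{align}
E:T+E':A&=b'v_\zeta,\label{eq:first}\\
\langle(\LL A)\zeta,\zeta\rangle+2E':T+E'':A&=b'\Lambda+b''v_\zeta^2,\notag
\end{align}
where $\LL$ acts on each entry of $A$. The formulas for the derivatives of an inverse matrix yield $\nabla\Lambda=-T\zeta$ and
\begin{equation}\label{eq:LLambda}
\begin{split}
\LL\Lambda&=2\tr(ETA^{-1}T)-\langle(\LL A)\zeta,\zeta\rangle\\
&=2\tr(ETA^{-1}T)+2E':T+E'':A-b'\Lambda-b''v_\zeta^2 .
\end{split}
\end{equation}
Define
$$\tau=\frac{E:T}b,\qquad\beta=\frac{E':A}b,\qquad S=T-\tau A,\qquad Q_e=\tr(ESA^{-1}S).$$
Then $E:S=0$, so $\tr(ETA^{-1}T)=Q_e+b\tau^2$. By \eqref{eq:first} we have $b'v_\zeta=b(\tau+\beta)$, and \eqref{eq:b} gives $b''v_\zeta^2\le2b(\tau+\beta)^2$. Substituting in \eqref{eq:LLambda},
$$\LL\Lambda\ge2Q_e+2E':S+E'':A-b'\Lambda-2\beta b'v_\zeta .$$
Since $|\beta|\le C/\rho$ and $|v_\zeta|\le\rho\Theta$, we obtain
\begin{equation}\label{eq:LLambda2}
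\LL\Lambda\ge2Q_e+2E':S+E'':A-C\Theta,\qquad|\tau|\le C(\rho^{-1}+\rho\Theta).
\end{equation}

Let $e_1,\dots,e_N$ be orthonormal eigenvectors of $A$ at the point. Then
$$Q_e=\sum_i\frac{|Se_i|_E^2}{\lambda_i}\ge\frac{c\rho^{p-2}}{\lambda_2}\sum_{i\ge2}|Se_i|^2\ge\frac{c\rho^{p-2}}{\lambda_2}|S|^2 .$$
For the last inequality, note that by symmetry the sum controls every entry of $S$ except $S_{11}$, and that $E:S=0$ bounds $S_{11}$ by the other entries. It follows that
\begin{equation}\label{eq:absorb}
2|E':S|\le C\rho^{p-3}|S|\le\varepsilon Q_e+C\rho^{p-4}\lambda_2 .
\end{equation}
Next, $\nabla\Lambda=-S\zeta-\tau e$. We have
$$|S\zeta|_E=\big|(E^{1/2}SA^{-1/2})A^{-1/2}e\big|\le\sqrt{Q_e\Lambda},$$
while $|\tau e|_E\le C\sqrt{\Theta\RR}$ by \eqref{eq:R} and \eqref{eq:LLambda2}. We now sum over $e=e_1,\dots,e_N$ and put $Q=\sum_iQ_{e_i}$. From \eqref{eq:LLambda2}, \eqref{eq:absorb} and the Cauchy--Schwarz inequality we get
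\begin{equation}\label{eq:Theta}
\begin{split}
\LL\Theta&\ge(2-\varepsilon)Q+(\Delta_\xi E):A-C\RR,\\
|\nabla\Theta|_E&\le\sqrt{Q\Theta}+C\sqrt{\Theta\RR}.
\end{split}
\end{equation}

\emph{Step 2: a cancellation.} The term $(\Delta_\xi E):A$ can be as large as $\rho^{-2}$. We remove it by means of
$$J=\frac{\tr E}{b(v)}\asymp\rho^{p-2}.$$
By \eqref{eq:symbols}, \eqref{eq:lambda1} and \eqref{eq:chain},
$$\LL J=\frac1b\,D^2_\xi(\tr E):(AEA)+O(\rho^{p-2}).$$
Here and in $(\Delta_\xi E):A$ we may replace the second derivatives of $E$ by those of $a$, at the cost of $O(\rho^{p-2})$. Since $\Delta_\xi a=D^2_\xi(\tr a)=D^2\Delta\Phi$, we find
$$(\Delta_\xi E):A-\LL J=\frac1b\,D^2\Delta\Phi:(bA-AEA)+O(\rho^{p-2}).$$
Write $E_{11}=\langle Ee_1,e_1\rangle$. From $A=\lambda_1e_1\otimes e_1+O(\lambda_2)$ and $\lambda_1|E|\le C$ we obtain
$$b=\lambda_1E_{11}+O(\rho^{p-2}\lambda_2),\qquad AEA=\lambda_1^2E_{11}\,e_1\otimes e_1+O(\lambda_2).$$
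Thus $bA-AEA=O(\lambda_2)$. We also have $|D^2\Delta\Phi|\le C\rho^{p-4}$ and $|\nabla J|\le C/\rho$. Together with \eqref{eq:R} and \eqref{eq:Theta}, these bounds give
\begin{equation}\label{eq:J}
\begin{gathered}
\LL(\Theta-J)\ge(2-\varepsilon)Q-C\RR,\\
|\LL J|\le C\rho^{-2},\qquad|\nabla J|_E\le C\sqrt{\Theta\RR}.
\end{gathered}
\end{equation}

\emph{Step 3: construction of $h$.} Let
$$P=P(\Theta,J)=\Theta-\Big(\frac1J+\frac1{\varepsilon\Theta}\Big)^{-1}.$$
This is a convex function of $(\Theta,J)\in(0,\infty)^2$. Direct computation gives
$$(1-\varepsilon)\Theta\le P\le\Theta,\quad1-\varepsilon\le P_\Theta\le1,\quad|P_J|\le1,\quad|P_\Theta+P_J|\le\frac{2J}{\varepsilon\Theta}.$$
By convexity, \eqref{eq:J} and \eqref{eq:R},
$$\LL P\ge P_\Theta\,\LL(\Theta-J)+(P_\Theta+P_J)\,\LL J\ge(1-\varepsilon)(2-\varepsilon)Q-C\RR .$$
By \eqref{eq:Theta} and \eqref{eq:J},
$$\frac{|\nabla P|_E^2}P\le\frac{1+\varepsilon}{1-\varepsilon}\,Q+C\RR .$$
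Choose $\varepsilon$ so that $(1-\varepsilon)^2(2-\varepsilon)\ge(1+\theta)(1+\varepsilon)$, and set $h=P^{-\theta}$. Then $h\asymp\lambda_N^\theta$ and
$$\LL h=-\frac{\theta h}P\Big(\LL P-(1+\theta)\frac{|\nabla P|_E^2}P\Big)\le C\,\frac\RR\Theta\,h\le C(1+V)h .\qedhere$$
\end{proof}

The first assertion of the next proposition is the constant rank theorem of \cite{KL} in our setting. We include its short derivation from \eqref{eq:key}. The second assertion holds uniformly up to the critical set.

\begin{prop}\label{prop:barrier}
We have $\Omega_+=\Omega\setminus Z$. For every $\gamma>1$ there are $c>0$ and a neighbourhood $U$ of $Z$ such that
\begin{equation}\label{eq:lower}
\lambda_N\ge c\rho^\gamma\qquad\text{in }U\setminus Z .
\end{equation}
\end{prop}

\begin{proof}
For small $\xi$, the function $v(x)-\langle\xi,x\rangle$ has an interior minimum in the compact set $\{u\ge m/2\}$. So $\nabla v(\Omega\setminus Z)$ contains a punctured ball, and $\Omega_+\ne\emptyset$ by Sard's theorem. The set $\Omega\setminus Z$ is connected, because $N\ge2$ and $Z$ is compact and convex.

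Suppose $\Omega_+\ne\Omega\setminus Z$. Then there is a ball in $\Omega_+$, with closure in $\Omega\setminus Z$, whose boundary contains a point $x_1$ with $\lambda_N(x_1)=0$. Take $\theta=3/4$ and extend $h$ by zero where $\lambda_N=0$. In the ball we have $h>0$ and $\LL h\le Ch$. By Hopf's lemma, $h$ grows at least linearly along the inner normal at $x_1$. On the other hand, let $e$ be a unit vector in the kernel of $A(x_1)$. The smooth nonnegative function $v_{ee}$ vanishes at $x_1$, so
$$h\le Cv_{ee}^{3/4}\le C|x-x_1|^{3/2}.$$
This contradiction proves the first assertion.

Now take $\theta=1/\gamma$ and let $\psi=H(\nabla v)+\Phi(\nabla v)$, so that $\psi\asymp\rho$. Let $U=\{v<s\}$ with $s>0$ small, and note that $\sup_U\rho\to0$ as $s\to0$. Since $D^2H\ge0$, \eqref{eq:chain} and \eqref{eq:lambda1} give
$$\LL\psi\ge a:(AEA)-C\rho\ge c\rho^{2p-4}\lambda_1^2-C\rho\ge c_0\qquad\text{in }U\setminus Z,$$
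where $c_0>0$ does not depend on $s$.

Let $\delta>0$ be so small that $h\ge\delta\psi$ on $\partial U$, and suppose that $h-\delta\psi$ is negative somewhere in $U\setminus Z$. Since $h>0$ and $\psi$ tends to zero at $Z$, the negative infimum is attained at a point of $U\setminus Z$. At that point $\LL h\ge c_0\delta$ and $h\le C\delta\rho$. Hence $\lambda_N\le C(\delta\rho)^\gamma\le C\delta\rho$. By \eqref{eq:Vcrude} and \eqref{eq:key},
$$c_0\delta\le\LL h\le C\Big(1+\frac\delta\rho\Big)\delta\rho=C\delta(\rho+\delta),$$
with $C$ independent of $s$ and $\delta$. This is impossible if first $s$ and then $\delta$ are chosen small. Thus $h\ge\delta\psi$ in $U\setminus Z$, which is \eqref{eq:lower}.
\end{proof}

We turn to the weight $\omega=\rho^{p-2}$, for which $\mathcal A\asymp\omega I$.

\begin{lem}\label{lem:weight}
Assume that $p>2$, or that $3/2<p<2$ and $N\ge3$. Let $B_s$ be a ball in a fixed compact subset of $\Omega$, and let $M=\sup_{B_s}\rho$. Then
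\begin{equation}\label{eq:A2}
\fint_{B_s}\omega\,dx\asymp M^{p-2},\qquad\fint_{B_s}\omega^{-1}\,dx\asymp M^{2-p}.
\end{equation}
Moreover, there is $\sigma=\sigma(p)\in(0,1)$ such that, whenever $0<k\le M/s$,
\begin{equation}\label{eq:morrey}
\frac{s^2}{\omega(B_s)}\int_{B_s\cap\{\lambda_N<k\}}V\,dx\le C\Big(\frac{ks}M\Big)^\sigma .
\end{equation}
\end{lem}

\begin{proof}
Put $\delta=ks/M\le1$. For $\tau\in\{1,\frac12,\frac14,\dots\}$ let
$$D_\tau=B_s\cap\{\tau M/2<\rho\le\tau M\}.$$
These sets cover $B_s$ up to a null set. By \eqref{eq:mean} we have $s\le CM^{p-1}$. So \eqref{eq:Vcrude} gives
\begin{equation}\label{eq:layer1}
\int_{D_\tau\cap\{\lambda_N<k\}}V\,dx\le Ck(\tau M)^{-2}s^N\le C\delta\tau^{-2}M^{p-2}s^{N-2}.
\end{equation}
Let $L$ be a Lipschitz constant for $\rho^{p-1}$ on the compact set. If $M^{p-1}\ge4Ls$, then $\rho\asymp M$ in $B_s$. In this case \eqref{eq:A2} is immediate and \eqref{eq:morrey} follows from \eqref{eq:layer1}. So we may assume that $M^{p-1}\asymp s$.

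On $D_\tau$ we have $\lambda_1\asymp(\tau M)^{2-p}$. Hence \eqref{eq:hessmeas} with $j=1$ gives
$$|D_\tau|\le C(\tau M)^{p-1}s^{N-1}\le C\tau^{p-1}s^N.$$
Since $p-1\pm(p-2)>0$, summing over $\tau$ gives both upper bounds in \eqref{eq:A2}. The lower bounds follow from $\fint\omega\cdot\fint\omega^{-1}\ge1$.

If $p>2$, we use $V\le\lambda_1\lambda_2\rho^{p-4}$ and \eqref{eq:hessmeas} with $j=2$, and we set $\nu=p-2$. If $3/2<p<2$ and $N\ge3$, we use $V\le C\lambda_1\lambda_2\lambda_3\rho^{2p-6}$ and \eqref{eq:hessmeas} with $j=3$, and we set $\nu=2p-3$. In both cases $\nu>0$ and
\begin{equation}\label{eq:layer2}
\int_{D_\tau}V\,dx\le C\tau^\nu M^{p-2}s^{N-2}.
\end{equation}
Finally, $\sum_\tau\min\{\tau^\nu,\delta\tau^{-2}\}\le C\delta^{\nu/(\nu+2)}$. So \eqref{eq:morrey} follows from \eqref{eq:A2}, \eqref{eq:layer1} and \eqref{eq:layer2}, with $\sigma=\nu/(\nu+2)$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

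\begin{proof}[Proof of Theorem \ref{thm:unique}]
Since $\rho^{p-1}$ is locally Lipschitz and vanishes on $Z$, near $Z$ we have
\begin{equation}\label{eq:upper}
\rho^{p-1}\le C\operatorname{dist}(\cdot,Z),\qquad0\le v\le C\operatorname{dist}(\cdot,Z)^{p'}.
\end{equation}
Suppose that $Z$ is not a single point. After a translation, it contains a segment $\{te:|t|\le2\ell\}$ with $|e|=1$ and $\ell>0$. For small $r>0$ consider the tube
$$\mathcal T_r=\{y+te:\ y\perp e,\ |y|<r,\ |t|<\ell\}.$$
For each such $y$, the convex function $t\mapsto v(y+te)$ takes values in $[0,Cr^{p'}]$ on $[-2\ell,2\ell]$. Its derivative therefore increases by at most $Cr^{p'}$ on $[-\ell,\ell]$. Fix $\gamma\in(1,p)$. By \eqref{eq:lower} and $|Z|=0$,
\begin{equation}\label{eq:tube}
\fint_{\mathcal T_r}\rho^\gamma\,dx\le C\fint_{\mathcal T_r}v_{ee}\,dx\le Cr^{p'}.
\end{equation}
A fixed fraction of $\mathcal T_r$ is filled by disjoint balls of radius $r$. So \eqref{eq:mean} gives $\fint_{\mathcal T_r}\rho^{p-1}\ge cr$. Since $\rho^{p-1}\le Cr$ in $\mathcal T_r$, we have $\rho^{p-1}\ge cr$ on a fixed fraction of the tube. Thus the left side of \eqref{eq:tube} is at least $cr^{\gamma/(p-1)}$. As $\gamma<p$, this is a contradiction for small $r$.

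Hence $Z=\{x_0\}$. By Proposition \ref{prop:barrier}, $D^2v$ is positive definite in $\Omega\setminus\{x_0\}$, so $v$ is strictly convex. Differentiating $\nabla u=-F(u)^{1/p}\nabla v$ gives
$$-D^2u=F(u)^{1/p}A+O(\rho^2).$$
By \eqref{eq:lower} with $\gamma=3/2$, we have $\rho^2=o(\lambda_N)$ as $x\to x_0$. Therefore, near $x_0$,
\begin{equation}\label{eq:uv}
-D^2u\asymp A,\qquad|\nabla u|\asymp\rho,\qquad m-u\asymp v,
\end{equation}
and \eqref{eq:mainlower} follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Assume $x_0=0$. In this proof $B_r$ denotes the ball centred at the origin. We first show that, in both cases,
\begin{equation}\label{eq:goal}
\lambda_N\ge c\min\{1,\rho^{2-p}\}\qquad\text{in a punctured neighbourhood of }0.
\end{equation}
Let $\alpha=(p-2)/(p-1)$. Under our assumptions $-1<\alpha<1$ and $N+\alpha>2$.

By \eqref{eq:A2}, $\omega$ satisfies the $A_2$ condition in a small cube centred at $0$. It extends from that cube to an $A_2$ weight on $\R^N$ by reflections. Fix $R>0$ such that $B_{5R}$ lies in the cube, and let $G$ be the Green function in Theorem \ref{thm:FJK}. By \eqref{eq:mean}, \eqref{eq:upper} and \eqref{eq:A2}, we have $\omega(B_s)\asymp s^{N+\alpha}$. Hence
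\begin{equation}\label{eq:polar}
G(x,0)\to+\infty\qquad\text{as }x\to0 .
\end{equation}

Let $h$ be given by Proposition \ref{prop:ineq} with $\theta=1/2$. By \eqref{eq:divform} there are constants $c_1,C_1$ such that
$$h\ge c_1\lambda_N^{1/2},\qquad\dv(\mathcal A\nabla h)\le C_1(1+V)h\qquad\text{in }B_R\setminus\{0\}.$$
For $0<r<R$ and $k>0$ define
$$W(x)=C_1\int_{B_r\cap\{\lambda_N<k\}}G(x,y)\,(1+V(y))\,dy .$$
We estimate $W(x)$ for $x\in B_r\setminus\{0\}$. Put $M_s=\sup_{B_s(x)}\rho$. By \eqref{eq:mean},
\begin{equation}\label{eq:Ms}
M_s\ge c\max\{\rho(x),s^{1/(p-1)}\}\qquad\text{for }0<s\le4R.
\end{equation}
In particular $\omega(B_s(x))\ge cs^{N+\alpha_+}$, where $\alpha_+=\max\{\alpha,0\}<1$. Suppose that $ks\le M_s$ for all $s\le4R$. Then Theorem \ref{thm:FJK}, Fubini's theorem and \eqref{eq:morrey} give
\begin{equation}\label{eq:W}
\begin{split}
W(x)&\le C\int_0^{4R}\min\Big\{1,\frac rs\Big\}^Ns^{1-\alpha_+}\,ds+C\int_0^{4R}\Big(\frac{ks}{M_s}\Big)^\sigma\frac{ds}s\\
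&\le Cr+C\int_0^{4R}\Big(\frac{ks}{M_s}\Big)^\sigma\frac{ds}s .
\end{split}
\end{equation}
If $p>2$, then $\alpha>0$ and $ks/M_s\le Cks^\alpha$, so the last integral is at most $Ck^\sigma$. If $p<2$, then $\alpha<0$. With $s_0=\rho(x)^{p-1}$, \eqref{eq:Ms} gives
$$\frac{ks}{M_s}\le Ck\rho(x)^{p-2}\min\Big\{\frac s{s_0},\Big(\frac s{s_0}\Big)^\alpha\Big\},$$
so the last integral is at most $C(k\rho(x)^{p-2})^\sigma$. In both cases the condition $ks\le M_s$ holds when $k$ is a small multiple of $\min\{1,\rho(x)^{2-p}\}$. We can therefore fix $r$ and $c_2>0$ such that, for every $k$,
\begin{equation}\label{eq:Wsmall}
W\le\frac12\quad\text{in }O_k=\big\{x\in B_r\setminus\{0\}:\ k<c_2\min\{1,\rho(x)^{2-p}\}\big\}.
\end{equation}
Decreasing $c_2$, we may also assume that $\lambda_N>c_2$ on $\partial B_r$.

Let $k<c_2$, $\kappa=c_1k^{1/2}$ and $\eta>0$, and consider
$$w=h+\kappa W+\eta\,G(\cdot,0).$$
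The function $V$ is integrable on $B_r$ by \eqref{eq:layer2}. Away from the origin, $V$ is locally bounded and the operator is smooth and locally uniformly elliptic. Hence $w$ is continuous in $B_R\setminus\{0\}$ and belongs there to $W^{2,q}_{loc}$ for every $q<\infty$. By \eqref{eq:polar}, and since $h>\kappa$ on $\partial B_r$, the set $\{x\in B_r\setminus\{0\}:w(x)<\kappa\}$ is compactly contained in $B_r\setminus\{0\}$. On this set $h<\kappa$, hence $\lambda_N<k$, and so
$$\dv(\mathcal A\nabla w)\le C_1(1+V)(h-\kappa)\le0 .$$
By the minimum principle the set is empty. Letting $\eta\to0$ and using \eqref{eq:Wsmall}, we get $h\ge\kappa/2$ in $O_k$. Thus $\lambda_N\ge ck$ in $O_k$, with $c$ independent of $k$. Given $x$, the choice $k=\frac12c_2\min\{1,\rho(x)^{2-p}\}$ proves \eqref{eq:goal}.

If $p>2$, then \eqref{eq:goal} says that $A\ge cI$ near $0$. Integrating along rays gives $v\ge c|x|^2$. With \eqref{eq:upper} and \eqref{eq:uv}, this proves (i).

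If $p<2$, then \eqref{eq:goal} and \eqref{eq:lambda1} give $A\asymp\rho^{2-p}I$ in a small sublevel set of $v$. Follow the curve of steepest descent of $v$ from a point $x$ of that set, parametrized by arc length. Along it, $\rho^{p-1}$ decreases at the rate
$$(p-1)\rho^{p-4}\langle A\nabla v,\nabla v\rangle\ge c.$$
So the curve has finite length and ends at the only critical point, the origin. Its length is at least $|x|$, whence $\rho(x)^{p-1}\ge c|x|$. Together with \eqref{eq:upper} and integration along rays, this gives
$$\rho\asymp|x|^{p'-1},\qquad A\asymp|x|^{p'-2}I,\qquad v\asymp|x|^{p'}.$$
The estimates in (ii) now follow from \eqref{eq:uv}.

It remains to prove the regularity statement. For small $t>0$, the function $v_t(x)=t^{-p'}v(tx)$ solves
$$a(\nabla v_t):D^2v_t=b(t^{p'}v_t)\big(1+(p-1)t^{p'}\Phi(\nabla v_t)\big)\qquad\text{in }B_2\setminus\overline{B_{1/2}}.$$
In this annulus $|\nabla v_t|\asymp1$ and $|D^2v_t|\le C$, uniformly in $t$. Schauder estimates then give $|D^3v(x)|\le C|x|^{p'-3}$. Since $|D^2v(x)|\le C|x|^{p'-2}$ and $2<p'<3$, the function $v$ is of class $C^{2,p'-2}$ near $0$, and so is $u$. Finally $D^2u(0)=0$ and $m-u\ge c|x|^{p'}$, so $u$ is not of class $C^{2,\beta}$ for any $\beta>p'-2$.
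\end{proof}

\end{document}
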